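\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}

\title[The modulus characterization of weighted Besov spaces]
{A short proof of the modulus characterization of Besov spaces
induced by doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reijonen, extending theorems of Aleman, Dyakonov and B\o e, characterized the
functions $f$ in analytic Besov spaces with two-sided doubling weights in terms
of $|f|$ alone. We give a short, self-contained proof for the full range
$1\le p<\infty$, $0<q<\infty$. It consists of an elementary inequality at the
origin, moved around the disc by M\"obius maps, and an inequality for monotone
functions of one variable. It uses no inner--outer factorization, no moduli of
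continuity, and no case distinction in $p$ or $q$.
\end{abstract}

\maketitle

\section{The theorem}

Let $m$ be arc length on the unit circle $\T$ and $A$ area on the unit disc
$\D$, both normalized to have mass one. For a continuous function $g$ on $\D$,
let $M_p(r,g)$ be the norm of $\zeta\mapsto g(r\zeta)$ in $L^p(m)$. A
\emph{weight} is an integrable function $\nu\ge0$ on $[0,1)$. The associated
Besov seminorm of an analytic function $f$ is given by
\[
 \|f'\|_{A^{p,q}_\nu}^q=\int_0^1M_p(r,f')^q\,\nu(r)\,dr .
\]
Put $\widehat\nu(r)=\int_r^1\nu(s)\,ds$. We consider weights for which there are
constants $K>1$, $0<\kappa<1$ and $D>0$ such that
\begin{equation}\label{hyp}
 \widehat\nu\Bigl(1-\frac{1-r}{K}\Bigr)\le\kappa\,\widehat\nu(r),
 \qquad
 \int_0^r\Bigl(\frac{1-r}{1-s}\Bigr)^q\nu(s)\,ds\le D\,\widehat\nu(r)
 \qquad(0\le r<1).
\end{equation}
Every weight in the class $\mathcal D\cap\widehat{\mathcal D}_q$ of \cite{R}
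satisfies \eqref{hyp} by definition.

Let $d\mu_z(\zeta)=(1-|z|^2)|\zeta-z|^{-2}\,dm(\zeta)$ be harmonic measure at
$z\in\D$. For $f$ in the Hardy space $H^1$ define
\[
 u(z)=\int_\T|f|\,d\mu_z,\qquad
 a(z)=u(z)-|f(z)|,\qquad
 b(z)=\int_\T\bigl||f|-u(z)\bigr|\,d\mu_z .
\]
These functions are nonnegative and depend only on $|f|$. Set
\[
 F_1(f)=\int_0^1\Bigl(\frac{M_p(r,a)}{1-r}\Bigr)^q\nu(r)\,dr,\qquad
 F_2(f)=\int_0^1\Bigl(\frac{M_p(r,b)}{1-r}\Bigr)^q\nu(r)\,dr .
\]
These are the functionals of \cite{R} divided by the normalizing factor
$(2\pi)^{q/p}$.

\begin{theorem}
Let $1\le p\le\infty$ and $0<q<\infty$, and let $\nu$ be a weight satisfying
\eqref{hyp}. There is a constant $C=C(q,K,\kappa,D)$ such that
\[
 4^{-q}\,\|f'\|_{A^{p,q}_\nu}^q\le F_1(f)+F_2(f)\le C\,\|f'\|_{A^{p,q}_\nu}^q
 \qquad\text{for all } f\in H^p .
\]
\end{theorem}

This contains the main result of Reijonen \cite[Theorem~3]{R}. There $p$ is
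finite, the constants may depend on $p$, and the right-hand side has the
additional term $C\|f\|_{H^p}^q$.

\subsection*{Previous work}
Aleman \cite{A} obtained a characterization of this kind for Dirichlet-type
Hilbert spaces. For $\nu(r)=(1-r)^\alpha$, Dyakonov \cite{Dy} obtained one when
$p\ge2$ and $q/2-1<\alpha<q-1$. B\o e \cite{B} proved the characterization by
$F_1+F_2$ when $p,q\ge1$ and $-1<\alpha<q-1$. Later related work includes double
integral characterizations for doubling weights \cite{BDW} and a
characterization of the nonlinear classes $A^p_\alpha$ by the Poisson integral
of $|f|^p$ \cite{DLM}. Those results concern different functionals.

The only earlier proof I know for general weights is the one in \cite{R}. Its
lower bound follows B\o e: it factors $f$ into inner and outer parts, applies
the Schwarz--Pick lemma to the first, and quotes B\o e's derivative estimate for
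the second. Its upper bound passes through two auxiliary theorems on the $L^p$
modulus of continuity, each proved separately for $q\le1$ and $q>1$. These in
turn rely on an estimate from \cite{Dy} and on five quoted lemmas about weights
and integrals.

\subsection*{What is new}
The contribution of this note is the proof; the small gains in the statement are
by-products. The main point is the two-sided pointwise estimate of
Lemma~\ref{point}. Its left half replaces the factorization and the estimates
for both factors. Its right half goes directly from $a+b$ to $f'$, so moduli of
continuity never appear. The weight then enters only once, through
Lemma~\ref{mono}, which we prove directly from \eqref{hyp}.

The tools have classical sources. Reading off $f'(0)$ from $\re f$ is the device
behind Carath\'eodory's coefficient inequality. That factorization can be
avoided in problems of this type was shown for Lipschitz spaces by Pavlovi\'c
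\cite{P}, who used the Schwarz lemma. Applying an estimate at the origin to
$f\circ\varphi$, with $\varphi$ a M\"obius map, is standard in the theory of
BMOA and Besov spaces; see for example \cite{BDW}. Lemma~\ref{mono} is not new
in substance. It belongs to the theory of Hardy inequalities for monotone
functions \cite{AM,N,S}, where the second condition in \eqref{hyp} is called
$B_q$ and is known to be self-improving. Our proof of it uses dilations, in the
spirit of Boyd \cite{Bo}.

No result from these papers is used below. Besides basic integration theory, we
need only three textbook facts \cite{Du}.
\begin{itemize}
\item A function in $H^1$ has nontangential limits a.e. They form an integrable
function whose Fourier series is the Taylor series.
\item $H^1$ is invariant under composition with automorphisms of $\D$.
\item If $g$ is analytic, then $M_p(r,g)$ is nondecreasing in $r$.
\end{itemize}

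\section{A pointwise estimate}

\begin{lemma}\label{point}
For $f\in H^1$ and $z\in\D$,
\[
 \frac12\,|f'(z)|\le\frac{a(z)+b(z)}{1-|z|^2}
 \le3\int_\D\frac{|f'(w)|}{|1-\bar zw|^2}\,dA(w).
\]
\end{lemma}

\begin{proof}
First let $z=0$. After multiplying $f$ by a unimodular constant, we may assume
$f(0)\ge0$. Then $|f|-\re f$ is nonnegative on $\T$ and has integral $a(0)$.
Since $\bar f\bar\zeta$ and $\bar\zeta$ have integral zero,
\[
 f'(0)=\int_\T f\,\bar\zeta\,dm=2\int_\T\bigl(\re f-u(0)\bigr)\bar\zeta\,dm .
\]
Hence
\[
 \tfrac12|f'(0)|\le\int_\T\bigl(|f|-\re f\bigr)\,dm
 +\int_\T\bigl||f|-u(0)\bigr|\,dm=a(0)+b(0).
\]
Next put $d=\int_\T|f-f(0)|\,dm$. The triangle inequality gives $a(0)\le d$ and
$b(0)\le d+a(0)$, so $a(0)+b(0)\le3d$. Integrating $f'$ along radii,
\[
 d\le\int_0^1M_1(s,f')\,ds=\int_0^1M_1(s^2,f')\,2s\,ds
 \le\int_0^1M_1(s,f')\,2s\,ds=\int_\D|f'|\,dA .
\]

For general $z$, apply the case just proved to $g=f\circ\varphi$, where
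$\varphi(w)=(z-w)/(1-\bar zw)$. The involution $\varphi$ carries $0$ to $z$ and
$m$ to $\mu_z$, so the numbers $a(0)$, $b(0)$ for $g$ are the numbers $a(z)$,
$b(z)$ for $f$. Moreover $|g'(0)|=(1-|z|^2)|f'(z)|$, and a change of variables
gives
\[
 \int_\D|g'|\,dA=\int_\D|f'|\,|\varphi'|\,dA
 =(1-|z|^2)\int_\D\frac{|f'(w)|}{|1-\bar zw|^2}\,dA(w).\qedhere
\]
\end{proof}

\section{An inequality for monotone functions}

\begin{lemma}\label{mono}
Let $0<q<\infty$ and let $\nu$ satisfy \eqref{hyp}. There is
$C_0=C_0(q,K,\kappa,D)$ such that every nondecreasing
$M\colon[0,1)\to[0,\infty)$ satisfies
\[
 \int_0^1\Bigl(\int_0^1\frac{M(s)}{1-rs}\,ds\Bigr)^q\nu(r)\,dr
 \le C_0\int_0^1M(r)^q\,\nu(r)\,dr .
\]
\end{lemma}

\begin{proof}
We bound the inner integral by a sum of dilates whose norms decay geometrically.
Put $h(y)=M(1-y)$ and $\omega(y)=\nu(1-y)$ for $0<y\le1$, and $h=\omega=0$ for
$y>1$. Then $h$ is nonincreasing. With $x=1-s$ and $y=1-r$ we have
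$1-rs\ge\max(x,y)$. Cutting the integral at the points $x=K^ny$ therefore gives
\begin{equation}\label{sum}
 \int_0^1\frac{M(s)}{1-rs}\,ds\le\int_0^\infty\frac{h(x)\,dx}{\max(x,y)}
 \le K\sum_{n\in\Z}h_n(y),
 \qquad h_n(y):=\min(1,K^n)\,h(K^ny).
\end{equation}

Let $B=1+D$ and
\[
 W(x)=\int_0^x\omega(y)\,dy,\qquad
 V(x)=\int_0^\infty\min(1,x/y)^q\,\omega(y)\,dy .
\]
Then \eqref{hyp} says that $W(x/K)\le\kappa W(x)$ and $V(x)\le BW(x)$ for
$0<x\le1$. The second inequality also holds for $x>1$, where $V=W$. Let
$\theta=\max\{\kappa,\,1-(1-K^{-q})/B\}<1$. Splitting the integral $V(Kx)$ at
$y=x$ and using $W\ge V/B$, we get
\[
 V(Kx)\le W(x)+K^q\bigl(V(x)-W(x)\bigr)\le\theta K^q\,V(x)\qquad(x>0).
\]
By iteration, for $j\ge0$ and $0\le x\le1$,
\begin{equation}\label{dil}
 W(K^{-j}x)\le\theta^jW(x),\qquad
 W(K^jx)\le V(K^jx)\le B\theta^jK^{jq}\,W(x).
\end{equation}
For $\lambda>0$ the set $\{h^q>\lambda\}$ is a possibly empty interval with
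endpoints $0$ and $x_\lambda\in[0,1]$. So the layer-cake formula and \eqref{dil}
give, for every $n\in\Z$,
\begin{equation}\label{decay}
 \int_0^\infty h_n^q\,\omega
 =\min(1,K^{nq})\int_0^\infty W(K^{-n}x_\lambda)\,d\lambda
 \le B\theta^{|n|}\int_0^\infty W(x_\lambda)\,d\lambda
 =B\theta^{|n|}\int_0^\infty h^q\,\omega .
\end{equation}

Finally let $S=\sum_n\theta^{-|n|/2}h_n^q$. Then
$h_n\le\theta^{|n|/(2q)}S^{1/q}$ for each $n$, so $(\sum_nh_n)^q\le cS$ with
$c=(\sum_n\theta^{|n|/(2q)})^q$. By \eqref{decay},
$\int S\omega\le B\sum_n\theta^{|n|/2}\int h^q\omega$. In view of \eqref{sum},
the lemma holds with $C_0=K^qcB\sum_n\theta^{|n|/2}$.
\end{proof}

\section{Proof of the theorem}

Let $f\in H^p\subset H^1$, and let $M(r)=M_p(r,f')$, a nondecreasing function.
Put $z=r\zeta$ in Lemma~\ref{point} and take $L^p(m)$ norms in $\zeta$. After a
rotation, the area integral in that lemma is
$\int_\D|f'(\zeta w)|\,|1-rw|^{-2}\,dA(w)$. By Minkowski's inequality, its norm
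is at most
\[
 \int_\D\frac{M(|w|)}{|1-rw|^2}\,dA(w)=\int_0^1\frac{2s\,M(s)}{1-r^2s^2}\,ds
 \le\frac2{1+r}\int_0^1\frac{M(s)}{1-rs}\,ds .
\]
Here we used $\int_\T|1-t\eta|^{-2}\,dm(\eta)=(1-t^2)^{-1}$ for $0\le t<1$, and
$(1+r)s\le1+rs$. Thus
\[
 \frac12\,M(r)\le\frac{M_p(r,a+b)}{1-r}\le6\int_0^1\frac{M(s)}{1-rs}\,ds .
\]
Raise this to the power $q$, integrate against $\nu(r)\,dr$, and apply
Lemma~\ref{mono}:
\[
 2^{-q}\|f'\|_{A^{p,q}_\nu}^q
 \le F:=\int_0^1\Bigl(\frac{M_p(r,a+b)}{1-r}\Bigr)^q\nu(r)\,dr
 \le6^qC_0\,\|f'\|_{A^{p,q}_\nu}^q .
\]
Since $a,b\ge0$, the mean $M_p(r,a+b)$ lies between
$\max\{M_p(r,a),M_p(r,b)\}$ and twice that maximum. Hence
$2^{-q}F\le F_1(f)+F_2(f)\le2F$, and the theorem follows with
$C=2\cdot6^qC_0$. \qed

\end{document}
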